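\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ec}{\operatorname{ec}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Hyperplane covers of the cube achieve the counting bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We study how many hyperplanes are needed to cover a
given subset of $\{0,1\}^n$ while missing the rest of the cube. The worst
case was known to lie between constant multiples of $2^n/n^2$ and $2^n/n$.
Using a compound construction, we show
that $(18+o(1))2^n/n^2$ hyperplanes always suffice. For almost all sets we
obtain the exact asymptotics, $2^n/n^2$. If a fraction $D$ of the points may
be misclassified, this becomes $(1-h(D))2^n/n^2$, which is the
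rate-distortion bound at $n^2$ bits per hyperplane. It follows that the
worst-case size of depth-two threshold circuits, and of ReLU networks with one
hidden layer, for Boolean functions of $n$ variables is $\Theta(2^n/n^2)$.

\section{Introduction}

Alon and F\"uredi~\cite{AF} proved that $n$ hyperplanes are needed to cover
every vertex of the cube $\{0,1\}^n$ except one. Much less is known when the
set to be covered is arbitrary. Let $\ec(S)$ be the least number of real
affine hyperplanes whose union meets the cube exactly in $S$, and let $\ec(n)$
be its maximum over $S$. Aaronson, Groenland, Grzesik, Johnston and
Kielak~\cite{AGGJK} showed that
\[
\Omega(2^n/n^2)\le \ec(n)\le O(2^n/n)
\]
and left the order of growth open. Diamond and Yehudayoff~\cite{DY} later gave
explicit sets that need exponentially many hyperplanes. The lower bound above
is a counting argument: the intersection of a hyperplane with the cube can be
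described in about $n^2$ bits. The upper bound covers the cube by Hamming
spheres and spends one hyperplane on the $n$ bits of each sphere.

The same gap appears in an older question: how many hidden units does a
depth-two threshold circuit need in order to compute every Boolean function?
For unrestricted depth the answer $\Theta(\sqrt{2^n/n})$ goes back to
Nechiporuk and Lupanov~\cite{Lup73}. In depth two, counting gives
$\Omega(2^n/n^2)$ (see \cite{ROS,KW} for arguments of this kind), while the
best upper bound we are aware of is $O(2^n/n)$. The latter is also the scaling
of Baum's construction~\cite{Baum}, which stores $N$ points in general
position in $\mathbb{R}^n$ with $O(N/n)$ units, and of its ReLU
analogue~\cite{BELM}. All of these constructions fit about one label per real
parameter. To reach the counting bound, each parameter must account for about
$n$ labels.

We treat this as a quantization problem, with the truth table as the source
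and the hyperplanes as the generators of a low-density code. Martinian and
Wainwright~\cite{MW} showed that a low-density generator code attains the
rate-distortion bound when it is joined to a second code that limits the
number of low-weight dependencies. Their analysis balances a weight enumerator
against an exponent that improves with the weight, and it finishes with a
martingale argument. Our argument for typical sets has a similar
outline.

There are two main results. The first is that $\ec(n)=\Theta(2^n/n^2)$, which
settles the problem of~\cite{AGGJK} and the corresponding problem for
depth-two circuits. The second is that for almost all sets the counting bound
is asymptotically exact, at every distortion level. We do not determine the
worst-case constant, which we show lies between $1$ and $18$.

Several ingredients are classical. The partition of the cube into spheres, and
the grouping of equal fragments of a truth table, are due to
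Lupanov~\cite{Lup58}. Lemma~\ref{lem:random} is a weak form of a theorem of
Odlyzko~\cite{Odl}, which Zuev~\cite{Zuev} used to count threshold functions;
the short proof we include follows Odlyzko's idea.
Pippenger~\cite{Pip77} related circuit size to the rate-distortion function
for ordinary Boolean circuits, and he used martingales to prove Nigmatullin's
concentration theorem for the size of disjunctive normal forms~\cite{Pip03}.

Section~\ref{sec:construction} describes the construction.
Section~\ref{sec:main} states the results and explains the lemmas behind them,
and Section~\ref{sec:conclusion} lists what remains open. The proofs are
collected in the appendix.

\paragraph{Notation:} We write $Q_n=\{0,1\}^n$, $e_i$ for the unit vectors,
$\oplus$ for addition modulo two, and $\triangle$ for symmetric difference.
Logarithms are binary and $h$ is the binary entropy function. A \emph{flat} of
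$Q_n$ is a nonempty set $F$ with $F=Q_n\cap\aff(F)$, where $\aff$ denotes the
real affine hull. We let $\pi(S)$ be the least number of flats that partition
$S$, with $\pi(\emptyset)=0$. The quantities $\ec_D(S)$ and $\pi_D(S)$ are the
minima of $\ec(S')$ and $\pi(S')$ over all $S'$ with
$|S\triangle S'|\le D2^n$. Asymptotic notation refers to $n\to\infty$ with $D$
and all other named constants fixed.

\section{The Compound Construction}
\label{sec:construction}

Each hyperplane in the construction cuts out the product of a small
\emph{tile} and a set of \emph{addresses} at which the tile is placed. A tile
accounts for order $n$ source bits but lives in only $o(n)$ coordinates. The
other coordinates are then free to hold order $n$ addresses. The following
facts let us work with flats instead of equations.

\begin{lemma}
\label{lem:flats}
\begin{enumerate}
\item[(a)] Single points and products of flats are flats. A nonempty
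intersection of a flat with a subcube is a flat.
\item[(b)] Every flat $F\ne Q_n$ is the zero set in $Q_n$ of one affine form
with integer coefficients. Hence $\ec(S)\le\pi(S)+1$ for all $S$.
\item[(c)] An affine space of dimension $d$ contains at most $2^d$ points of
the cube, and $Q_n$ has at most $2^{n(n+1)}$ flats.
\end{enumerate}
\end{lemma}

By a \emph{sphere} in $Q_s$ we mean a set $\{c\oplus e_i:1\le i\le s\}$.
Spheres are a source of flats, and by the Sauer--Shelah lemma they can be
found in a projection of any large set.

\begin{lemma}
\label{lem:star}
Every nonempty subset of a sphere is a flat. For $1\le k\le m$, every
$Y\subseteq Q_m$ with $|Y|>\sum_{i<k}\binom mi$ contains a flat with exactly
$k$ points.
\end{lemma}

Fix a distortion $D\in[0,1/2)$, put $R=1-h(D)$, and fix $\delta\in(0,1)$. Let
$s$ be the power of two with $n^{2/3}\le s<2n^{2/3}$.

\paragraph{Inner code:} Let $\mathcal C\subseteq\{0,1\}^s$ be a code such that
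every word is within Hamming distance $Ds$ of a codeword, with
$|\mathcal C|=2^{(R+o(1))s}$. Such covering codes exist
\cite[Chapter~12]{CHLL}, and for $D=0$ we take all words. Set
\[
b=\lceil\log|\mathcal C|\rceil+\lceil\sqrt n\rceil,\qquad
j=\lfloor\delta n/b\rfloor,\qquad m=n-s-b .
\]
Thus $b=(R+o(1))s$, $j=\Theta(n^{1/3})$ and $m=(1-o(1))n$. Write a point of
$Q_n$ as $(v,z,u)\in Q_s\times Q_b\times Q_m$. We call $u$ its address, and we
call the set of all points with address $u$ a \emph{row}.

The cube $Q_s$ splits into $2^s/s$ disjoint spheres. Indeed, let $H$ be the
binary matrix whose $s$ columns are all the vectors of length $\log s$. For
each $v$ there is exactly one $i$ with $H(v\oplus e_i)=0$, so the spheres
centered on $\ker H$ form a partition. A \emph{cell} is a set
$\Sigma\times\{z\}\times\{u\}$ with $\Sigma$ one of these spheres. The
restriction of $S$ to a cell is a word of length $s$. We replace it by a
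nearest codeword of $\mathcal C$, which we view as a subset $B\subseteq\Sigma$
and call the \emph{pattern} of the cell. Doing this in every cell produces a
set $S'$ with $|S\triangle S'|\le D2^n$.

\paragraph{Tiles:} Fix a row $u$, a sphere $\Sigma$ and a nonempty pattern
$B\subseteq\Sigma$. Let $Y\subseteq Q_b$ be the set of $z$ whose cell has
pattern $B$. As long as $|Y|>n^j$, use Lemma~\ref{lem:star} to remove from $Y$
a flat $A$ with $j$ points, and say that row $u$ \emph{uses the tile}
$T=B\times A$. The cells that remain at the end are \emph{left over}. All
choices are made by fixed rules that look only at the part of $S$ in the
current row.

\paragraph{Addresses:} For each tile $T$, let $U_T\subseteq Q_m$ be the set of
rows that use $T$. Since $T$ is a flat, so is $T\times F$ for every flat
$F\subseteq U_T$. The problem is thereby reduced to partitioning the address
sets.

\begin{lemma}
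\label{lem:reduction}
For all large $n$, uniformly in $S$, there are at most $2^{\delta n+2s}$
possible tiles, and
\begin{equation}
\label{eq:reduction}
\sum_T|U_T|\le (R+o(1))\frac{2^n}{\delta n},\qquad
\pi_D(S)\le\sum_T\pi(U_T)+2^{\,n-\sqrt n/2}.
\end{equation}
\end{lemma}

The parameter $\delta$ governs a trade-off. Increasing it makes the tiles
larger and lowers the total number of addresses. It also spreads the addresses
over more tiles, so that each $U_T$ is sparser and large flats are harder to
find in it.

\section{Main Results}
\label{sec:main}

\begin{theorem}
\label{thm:worst}
Every $S\subseteq Q_n$ is a disjoint union of at most $(18+o(1))2^n/n^2$
flats. Consequently
\[
(1-o(1))\frac{2^n}{n^2}\le\ec(n)\le(18+o(1))\frac{2^n}{n^2}.
\]
\end{theorem}

\begin{theorem}
\label{thm:typical}
Fix $D\in[0,1/2)$ and $\epsilon>0$, and let $S$ be a uniformly random subset
of $Q_n$. There is a constant $c>0$ such that, for all large $n$, with
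probability at least $1-\exp(-c\,2^n/n^6)$ both $\ec_D(S)$ and $\pi_D(S)$ lie
in the interval
\[
\Big[(1-h(D)-\epsilon)\frac{2^n}{n^2},\;(1-h(D)+\epsilon)\frac{2^n}{n^2}\Big].
\]
\end{theorem}

In particular, taking $D=0$, almost every set has $\ec(S)=(1+o(1))2^n/n^2$.
The two theorems use the same construction and differ in how the address sets
are treated. We describe the steps below.

\subsection{Arbitrary Address Sets}

In the worst case we know nothing about $U_T$ except its size. We take
$\delta=1/3$, so that most addresses belong to sets of size at least
$2^{(2/3-o(1))n}$. Since $h(1/6)<2/3$, Lemma~\ref{lem:star} splits almost all
of such a set into flats of about $n/6$ points. Each hyperplane then accounts
for about $(n/3)(n/6)$ source bits, which gives the constant $18$.

This argument cannot be pushed to the constant $1$. That would require
$\delta$ close to $1$ and nearly $n$ addresses per hyperplane, whereas
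Lemma~\ref{lem:star} yields very small flats in sets of size
$2^{(1-\delta)n}$.

\subsection{Controlling Dependencies Between Addresses}

When $S$ is random, the rows are independent, so each $U_T$ is a random set.
We would like to put $k\approx m$ of its points $p_1,\dots,p_k$ on one
hyperplane. The obstacle is a \emph{dependency}: a real vector $\lambda$ with
$\sum_i\lambda_i=1$ for which $\sum_i\lambda_ip_i$ is a further point of the
cube. Call the number of nonzero entries of $\lambda$ its weight.

We divide the address coordinates into a head and a tail, which play the roles
of the two layers in~\cite{MW}. The head acts as a system of checks. It leaves
only $A_w$ candidates of weight $w$, where $A_w$ is polynomial in $m$ for
bounded $w$ and $\sum_wA_w\le2^m$. Each of the $m_2$ tail coordinates then
lets a candidate of weight $w$ survive with probability at most
\[
\rho(w)=\min\{3/4,\;2/\sqrt w\}.
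\]
The expected number of dependencies is therefore at most
\begin{equation}
\label{eq:enumerator}
\sum_{w\ge2}A_w\,\rho(w)^{m_2}.
\end{equation}
At low weights the exponent is weak, but there are few candidates. At high
weights there are exponentially many candidates, but the exponent can be made
as large as we wish. A tail of arbitrarily small linear length is thus enough.

\begin{lemma}
\label{lem:random}
For every $\eta\in(0,1)$ there is a $c>0$ such that the following holds for
all large $m$. If $k\le(1-\eta)m$ and $p_1,\dots,p_k$ are independent uniform
points of $Q_m$, then with probability at least $1-2^{-cm}$ they are distinct
and form a flat.
\end{lemma}

\subsection{From the Mean to the Typical Set}

Lemmas~\ref{lem:reduction} and~\ref{lem:random} bound the expectation of
$\pi_D(S)$. To obtain concentration we need to know that one source bit has
little influence. This is the reason for working with partitions: in a cover,
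one point may lie on many hyperplanes.

\begin{lemma}
\label{lem:lipschitz}
Adding a point to $S$, or removing one, changes $\pi_D(S)$ by at most $n$.
\end{lemma}

\subsection{Circuits and Other Covers}

A threshold gate computes $\mathbf 1[L(x)\ge0]$ and a ReLU gate computes
$\max\{L(x),0\}$, where $L$ is a real affine form. We consider networks with
one hidden layer of such gates and a threshold gate at the output. The size of
a network is the number of hidden gates, and the weights are unrestricted.

\begin{corollary}
\label{cor:circuits}
Every Boolean function of $n$ variables has a depth-two threshold circuit of
size $(36+o(1))2^n/n^2$ and a ReLU network of size $(54+o(1))2^n/n^2$. For
almost all functions, the least size lies between $(1-o(1))2^n/n^2$ and
$(2+o(1))2^n/n^2$ for threshold gates, and between $(\frac12-o(1))2^n/n^2$ and
$(3+o(1))2^n/n^2$ for ReLU gates.
\end{corollary}

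If covers are counted modulo two, then the standard device of adding a random
dither turns every source into a typical one. The exact constant then holds in
the worst case as well. Call a family of hyperplanes an \emph{odd cover} of
$S$ if $S$ is the set of cube points lying on an odd number of them.

\begin{corollary}
\label{cor:odd}
The maximum over $S\subseteq Q_n$ of the least size of an odd cover of $S$ is
$(1+o(1))2^n/n^2$.
\end{corollary}

The worst-case argument also extends to hypersurfaces.

\begin{corollary}
\label{cor:degree}
For fixed $d\ge1$, the maximum over $S\subseteq Q_n$ of the least number of
zero sets of nonzero real polynomials of degree at most $d$ whose union meets
$Q_n$ exactly in $S$ is $\Theta(2^n/n^{d+1})$.
\end{corollary}

\section{Concluding Remarks}
\label{sec:conclusion}

A hyperplane has about $n^2$ bits of freedom on the cube, and we have shown
that an exact cover of a typical set can use essentially all of them. The
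tiles turn a dense source into a collection of sparse address sets, in which a
single point is worth about $n$ bits. Controlling the dependencies among the
addresses then lets about $n$ of them share a hyperplane.

Two constants remain undetermined. We do not know whether
$\ec(n)=(1+o(1))2^n/n^2$; the difficulty is that the address sets of a
structured source can lie in subspaces of low dimension. For threshold
circuits, a factor of two separates our bounds for typical functions, because
the construction spends two parallel gates on each hyperplane.

\appendix
\section{Proofs}

We use four standard results.
\begin{itemize}
\item \emph{Sauer--Shelah}~\cite{Sauer,Shelah}. If $Y\subseteq Q_m$ and
$|Y|>\sum_{i<k}\binom mi$, then there is a set $I$ of $k$ coordinates on which
$Y$ takes all $2^k$ patterns.
\item \emph{Erd\H os}~\cite{Erdos}. If $\lambda_1,\dots,\lambda_w$ are nonzero
reals and $\xi_1,\dots,\xi_w$ are independent uniform bits, then
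$\sum_i\lambda_i\xi_i$ takes any given value with probability at most
$\binom w{\lfloor w/2\rfloor}2^{-w}$. This quantity is at most $1/\sqrt w$,
and at most $3/8$ when $w\ge3$.
\item \emph{Azuma--Hoeffding, in bounded-difference form}~\cite{McD}. If $X$
is a function of $N$ independent bits and each bit changes $X$ by at most $a$,
then $\Pr[X\ge\E X+t]\le\exp(-2t^2/(Na^2))$.
\item \emph{Schl\"afli--Cover}~\cite{Cover}. On any $M$ points of
$\mathbb R^d$ there are at most $2\sum_{i\le d}\binom{M-1}{i}\le2M^d$
functions of the form $\mathbf 1[L\ge0]$ with $L$ affine.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:flats}]
A nonempty subset of the cube is a flat exactly when it is the set of cube
solutions of a system of affine equations. This gives (a).

For (b), the hull $\aff(F)$ is defined by affine forms $L_1,\dots,L_r$ with
integer coefficients. If $M$ is a large enough integer, then $\sum_iM^iL_i$
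vanishes at a cube point only when every $L_i$ does. This form is nonconstant,
since $F$ is nonempty and proper. Hence $\ec(S)\le\pi(S)$ for $S\ne Q_n$.
Finally, $\ec(Q_n)\le2=\pi(Q_n)+1$.

For (c), an affine space of dimension $d$ projects injectively onto some $d$
coordinates. Also, each flat is determined by a list of $n+1$ of its points,
possibly with repetitions, that spans its hull.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:star}]
Let $I$ be a set of coordinates, and let $p_i$, for $i\in J\subseteq I$, be
cube points whose restrictions to $I$ are the unit vectors $e_i$. Suppose that
$x=\sum_{i\in J}\lambda_ip_i$ is a cube point and $\sum_i\lambda_i=1$. Then
$\lambda_i=x_i\in\{0,1\}$ for each $i\in J$. Exactly one $\lambda_i$ therefore
equals $1$, and $x=p_i$. So the $p_i$ form a flat.

Complementing coordinates is an affine symmetry of the cube, so this proves
the first claim. For the second, take $I$ from the Sauer--Shelah lemma and
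choose, for each $i\in I$, a point of $Y$ that restricts to $e_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
We have $\sum_{i<j}\binom bi\le(b+1)^j\le n^j$, so the extraction of tiles is
well defined. A tile is specified by a sphere, a codeword and $j$ points of
$Q_b$. The number of possible tiles is thus at most
$2^s\cdot2^s\cdot2^{bj}\le2^{\delta n+2s}$.

There are $2^n/s$ cells. Each use of a tile consumes $j$ of them, and no cell
is consumed twice. Hence $\sum_T|U_T|\le2^n/(sj)$. Since
$sj=(1+o(1))\delta n/R$, the first bound in \eqref{eq:reduction} follows.

For each row and sphere, at most $|\mathcal C|\,n^j\le2^{b-\sqrt n}n^j$ cells
with a nonempty pattern are left over. As $j\log n=o(\sqrt n)$, the total
number of such cells is at most
\[
2^{m+s}\cdot2^{b-\sqrt n}n^j\le2^{\,n-\sqrt n/2}.
\]
By Lemmas~\ref{lem:flats} and~\ref{lem:star}, the part of $S'$ in each of
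these cells is a flat, and so is each tile. The rest of $S'$ is the disjoint
union of the sets $T\times U_T$. A partition of $U_T$ into flats gives a
partition of $T\times U_T$ into equally many flats, which proves the second
bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
Let the head consist of the first $m_1=k+\lceil\eta m/2\rceil$ coordinates.
The tail has $m_2=m-m_1\ge\eta m/3$ coordinates when $m$ is large. By
Lemma~\ref{lem:flats}(c), the head of $p_i$ lies in the affine hull of the
earlier heads with probability at most $2^{i-2-m_1}$. The heads are therefore
affinely independent except with probability $2^{k-m_1}\le2^{-\eta m/2}$.
Condition on affinely independent heads. The points are then distinct, and
their tails are still independent and uniform.

Call $\lambda\in\mathbb R^k$ a \emph{candidate} if $\sum_i\lambda_i=1$ and the
head of $\sum_i\lambda_ip_i$ has all entries in $\{0,1\}$. By affine
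independence, distinct candidates give distinct heads. Lemma~\ref{lem:flats}(c)
then shows that at most $2^{w-1}$ candidates are supported inside any given
set of $w$ indices. If $A_w$ is the number of candidates of weight $w$, it
follows that
\[
A_w\le\binom kw2^{w-1}\le(2m)^w,\qquad \sum_wA_w\le2^{k-1}\le2^m .
\]

Fix a candidate of weight $w\ge2$, and consider one tail coordinate of
$\sum_i\lambda_ip_i$. If $w\ge3$, Erd\H os's bound applied to the values $0$
and $1$ shows that this coordinate lies in $\{0,1\}$ with probability at most
$\rho(w)$. If $w=2$, the nonzero entries of $\lambda$ are $a$ and $1-a$ with
$a\notin\{0,1\}$, and the probability is $1/2\le\rho(2)$. Different tail
coordinates are independent.

If the points do not form a flat, then some candidate of weight at least two
passes every tail coordinate. The probability of this is at most
\eqref{eq:enumerator}. Choose a constant $w_0>4$ with
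$(2/\sqrt{w_0})^{\eta/3}\le1/4$. Splitting the sum at $w_0$ bounds it by
\[
w_0(2m)^{w_0}(3/4)^{\eta m/3}+2^m4^{-m},
\]
which is exponentially small in $m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lipschitz}]
Let $x\notin S$. Since $\{x\}$ is a flat, $\pi(S\cup\{x\})\le\pi(S)+1$.
Conversely, take a partition of $S\cup\{x\}$ into flats, and let $F$ be the
part containing $x$. Sort the other points of $F$ by the first coordinate in
which they differ from $x$. This splits $F\setminus\{x\}$ into at most $n$
intersections of $F$ with subcubes, each of which is a flat or empty. Hence
$\pi(S)\le\pi(S\cup\{x\})+n-1$.

For general $D$, toggle $x$ both in $S$ and in an optimal approximating set
$S'$. This leaves $S\triangle S'$ unchanged and changes $\pi(S')$ by at most
$n$. Applying this in both directions gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
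We begin with the lower bound, for which we may assume $\epsilon<R$. Put
$K=\lfloor(R-\epsilon)2^n/n^2\rfloor$. If $\ec_D(S)\le K$ or $\pi_D(S)\le K$,
then $S$ is within Hamming distance $D2^n$ of a union of at most $K$ flats. By
Lemma~\ref{lem:flats}(c), the number of such sets $S$ is at most
\begin{equation}
\label{eq:count}
\big(2^{n(n+1)}+1\big)^K\,2^{h(D)2^n}\le2^{(1-\epsilon/2)2^n}
\end{equation}
for large $n$. These sets have total probability at most $2^{-\epsilon2^n/2}$.

For the upper bound, fix a small $\eta>0$. Run the construction with
$\delta=1-\eta$, and put $k=\lfloor(1-\eta)m\rfloor$. Whether row $u$ uses a
tile $T$ is a fixed function of the part of $S$ in that row. These parts are
independent and identically distributed. Conditionally on its size $M$, the
set $U_T$ is therefore a uniformly random $M$-element subset of $Q_m$.

Order $U_T$ at random and cut it into $\lfloor M/k\rfloor$ groups of $k$
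points and a remainder of fewer than $k$ points. Each group is distributed as
$k$ independent uniform points conditioned on being distinct. By
Lemma~\ref{lem:random}, it fails to be a flat with probability at most
$2\cdot2^{-cm}$. Split the failed groups and the remainder into single points.
This gives
\[
\E\,\pi(U_T)\le\Big(\frac1k+2^{1-cm}\Big)\E|U_T|+k .
\]
Summing over tiles and using Lemma~\ref{lem:reduction}, we obtain
\[
\E\,\pi_D(S)\le\frac{R+o(1)}{(1-\eta)^2}\cdot\frac{2^n}{n^2}
+k\,2^{(1-\eta)n+2s}+2^{\,n-\sqrt n/2}.
\]
The last two terms are $o(2^n/n^2)$. Since $\eta$ was arbitrary,
\begin{equation}
\label{eq:mean}
\E\,\pi_D(S)\le(R+o(1))\frac{2^n}{n^2}.
\end{equation}
By Lemma~\ref{lem:lipschitz} and the Azuma--Hoeffding inequality, $\pi_D(S)$
exceeds its mean by $\epsilon2^n/(2n^2)$ with probability at most
$\exp(-\epsilon^22^n/(2n^6))$. Finally, $\ec_D(S)\le\pi_D(S)+1$ by
Lemma~\ref{lem:flats}(b).
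\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Run the construction with $D=0$ and $\delta=1/3$, and put
$k=\lfloor m/6\rfloor$. Since $h(1/6)<0.66$, we have
$\sum_{i<k}\binom mi\le2^{0.66n}$. Use Lemma~\ref{lem:star} to remove flats of
$k$ points from $U_T$ until at most $2^{0.66n}$ points remain, and treat the
remaining points singly. This shows that $\pi(U_T)\le|U_T|/k+2^{0.66n}$. By
Lemma~\ref{lem:reduction},
\[
\pi(S)\le(3+o(1))\frac{2^n}{nk}+2^{n/3+2s+0.66n}+2^{\,n-\sqrt n/2}
=(18+o(1))\frac{2^n}{n^2}.
\]
The upper bound on $\ec(n)$ follows from Lemma~\ref{lem:flats}(b), and the
lower bound follows from \eqref{eq:count} with $D=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:circuits}]
Constant functions are trivial. For any other function $f$, partition
$f^{-1}(1)$ into flats, using Theorem~\ref{thm:worst} in general and
Theorem~\ref{thm:typical} for typical $f$. By Lemma~\ref{lem:flats}(b), each
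flat is the zero set of an affine form $L$ that is integer valued on the cube.
On the cube,
\begin{align*}
\mathbf 1[L=0]&=\mathbf 1[L\ge0]-\mathbf 1[L-1\ge0]\\
&=\max\{L+1,0\}-2\max\{L,0\}+\max\{L-1,0\}.
\end{align*}
Summing over the flats gives $f$ exactly, with two threshold gates or three
ReLU gates per flat. The output gate tests whether the sum is at least $1$.

For the lower bounds, consider networks with $K$ hidden gates and forms
$L_1,\dots,L_K$. By the Schl\"afli--Cover bound, there are at most
$2^{K(n^2+1)}$ choices for the functions $\mathbf 1[L_i\ge0]$ on $Q_n$. Fix
these functions. For threshold gates, the output is a threshold function of
$K$ fixed features, so there are at most $2^{nK+1}$ possible outputs. For ReLU
gates, it is a threshold function of the $K(n+1)$ fixed features
$\mathbf 1[L_i\ge0]$ and $x_\ell\mathbf 1[L_i\ge0]$, so there are at most
$2^{nK(n+1)+1}$ possible outputs. The two classes thus contain at most
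$2^{(1+o(1))Kn^2}$ and $2^{(2+o(1))Kn^2}$ functions, respectively. Comparing
with $2^{2^n}$ proves the claims.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
The count \eqref{eq:count} with $D=0$ applies equally to symmetric differences
of at most $K$ flats, which gives the lower bound.

For the upper bound, let $a=\lceil\log n\rceil$, and let
$S_y\subseteq Q_{n-a}$ be the slice of $S$ at $y\in Q_a$. Take one uniformly
random set $Z\subseteq Q_{n-a}$. Then
\[
S=(Q_a\times Z)\;\triangle\bigcup_{y\in Q_a}\{y\}\times(S_y\triangle Z).
\]
So $S$ is a symmetric difference of at most
$\pi(Z)+\sum_y\pi(S_y\triangle Z)$ flats. Each of the $2^a+1$ sets in this
expression is uniformly distributed. By \eqref{eq:mean} with $D=0$, the
expected number of flats is at most
\[
(2^a+1)(1+o(1))\frac{2^{n-a}}{(n-a)^2}=(1+o(1))\frac{2^n}{n^2},
\]
and some $Z$ achieves this bound. At most one of the flats is the whole cube,
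and it can be replaced by the two hyperplanes $x_1=0$ and $x_1=1$. Each of the
others is cut out by a single hyperplane.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Follow the proof of Theorem~\ref{thm:worst}. While more than $2^{0.66n}$
points of $U_T$ remain, the Sauer--Shelah lemma gives a set $I$ of $k$
coordinates on which they take all patterns. For each $d$-element set
$J\subseteq I$, choose a remaining point $p_J$ whose restriction to $I$ is the
indicator of $J$. These $\binom kd$ points are exactly the cube solutions of
\[
\sum_{i\in I}u_i=d,\qquad
u_\ell=\sum_Jp_J(\ell)\prod_{i\in J}u_i\quad(\ell\notin I).
\]
Add the affine equation of $T$, and merge all the equations into one as in
Lemma~\ref{lem:flats}(b). The result is a nonzero polynomial of degree at most
$d$ whose zero set in $Q_n$ is the product of $T$ with these points. The total
number of polynomials used is
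\[
O\Big(\frac{2^n}{n\binom kd}\Big)+2^{n/3+2s+0.66n}+2^{\,n-\sqrt n/2}
=O\Big(\frac{2^n}{n^{d+1}}\Big).
\]

For the lower bound, let $\phi(x)$ be the vector of the
$M=\sum_{i\le d}\binom ni$ multilinear monomials of degree at most $d$. If
$Z\subseteq Q_n$ is the zero set of a polynomial of degree at most $d$, then
$Z$ consists of the cube points $x$ with $\phi(x)$ in the span of $\phi(Z)$.
Hence $Z$ is determined by at most $M$ of its points, and there are at most
$(2^n+1)^M=2^{O(n^{d+1})}$ such sets. Obtaining all $2^{2^n}$ subsets as
unions of $K$ of them requires $K=\Omega(2^n/n^{d+1})$.
\end{proof}

\end{document}
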